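\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\MG}{\overline{\mathscr{M}}{}^G_{g,n}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irrep}{Irrep}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
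\DeclareMathOperator{\tr}{tr}

\newtheorem*{result}{Main Results}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An integral relative Riemann-Hurwitz theorem]{An integral relative Riemann-Hurwitz theorem for morphisms of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarvis and Kimura proved a representation-valued Riemann-Hurwitz formula for families of admissible $G$-covers, in localized rational K-theory, and asked for a formula for general morphisms of families of curves. We give one for every representable morphism of families of twisted nodal curves which is \'etale over the nodes and orbifold points of the target. The morphism need not be Galois, admissible, or finite. For a flat morphism of degree $d$ between nodal curves over a scheme only $d!$ has to be inverted, and for an admissible $G$-cover only $|G|$. Both coefficient rings are optimal. The proof rests on an identity in integral K-theory for tautological bundles on Hilbert schemes of nodal curves.
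\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:E\to C$ be a finite morphism of degree $d$ between smooth projective complex curves, with ramification divisor $R$. The Riemann-Hurwitz formula says that
\begin{equation}\label{eq:RH}
\chi(E,\cO)=d\,\chi(C,\cO)-\tfrac12\deg R .
\end{equation}
Suppose now that $E$, $C$ and $f$ vary over a base $T$, and let $\chi$ denote the derived push-forward to $T$. The two Euler characteristics become classes in $K(T)$, which record the Hodge bundles of the two families. Jarvis and Kimura \cite[\S1]{JK} asked for an equation in $K(T)$ whose rank is Equation~\eqref{eq:RH}, and they found one for admissible Galois covers.

For families of smooth curves over a scheme, with no condition on the ramification, our answer is the following equality in $K(T)[1/d!]$:
\begin{equation}\label{eq:IntroEuler}
\chi(E,\cO)=d\,\chi(C,\cO)-\sum_{k=2}^{d}\chi\left(E,\ \frac{\prod_{j=1}^{k-1}(1-f^*\omega_C\otimes\omega_E^{-j})}{1+\omega_E+\dots+\omega_E^{k-1}}\right).
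\end{equation}
Here $\omega_E$ and $\omega_C$ are the relative dualizing sheaves. The $k$-th numerator is the virtual class of the locus where the ramification index is at least $k$. The $k$-th denominator is the coordinate ring of a point of multiplicity $k$. The factor $\frac12$ in Equation~\eqref{eq:RH} is the rank of $1/(1+\omega_E)$, and the terms with $k\ge3$ have rank zero. Our Main Theorem extends this formula to nodal and orbifold curves, to arbitrary sheaves, and to values in the representation ring $\Rep(G)$ of a finite group acting on the source.

\subsection*{Relation to the results of \cite{JK} and to other work}

The main theorem of \cite[\S4.4]{JK} concerns the universal admissible $G$-cover $E\to C$ over the moduli stack $\MG$. For a $G$-equivariant sheaf $\cF$ on $E$, with invariant direct image $\overline{\cF}$ on $C$, it writes the equivariant push-forward of $\cF$ as $\chi(C,\overline{\cF})\otimes\CC[G]$ plus contributions from the punctures and the nodes. The equality is proved with rational coefficients and after localization at an augmentation ideal, where K-theory becomes the rational Chow ring. We recover it in Remark~\ref{rem:JK}.

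Related computations in the rational Chow ring or Picard group are due to Chiodo \cite{Ch}, Tseng \cite{Ts}, and Bertin and Romagny \cite{BR}. The most recent that we know is that of Len, Molcho and Nabijou \cite{LMN}, who compare the Chern characters of the two Hodge bundles for admissible covers which need not be Galois. In all of these the ramification profile is fixed. For maps from nodal to smooth curves with varying ramification, Kazarian and Lando \cite{KL} computed the cohomology classes of the singularity strata. Over a smooth base, Grothendieck-Riemann-Roch always gives some rational comparison of $\chi(E,\cO)$ with $d\,\chi(C,\cO)$ in terms of Todd classes, but its denominators involve every prime.

Several of our tools come from elsewhere. Section~\ref{sec:LRR} is an elementary version of the localization and decomposition theorems of Thomason \cite{Th} and of Vezzosi and Vistoli \cite{VV}. We use Ran's description of the Hilbert schemes of a node \cite{Ran}, an orbifold form of Knudsen's stabilization \cite{Kn,AV}, and Haiman's device of cutting out punctual subschemes by functions of trace zero \cite{Ha}. The series in Equation~\eqref{eq:IntroEuler} is, up to a factor, Euler's $q$-logarithm \cite{KVA}.

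\subsection*{Overview of background and results}

An admissible cover need not be flat over the nodes of the target. It becomes \'etale when the target is given a suitable orbifold structure \cite{ACV}, and for an admissible $G$-cover $E$ this orbifold is $[E/G]$. We therefore consider a representable morphism $f:\cE\to\cC$ of degree $d$ between families of twisted curves, and assume only that it is \'etale over the nodes and orbifold points of $\cC$. Elsewhere, branch points may collide, nodes may map to smooth points, and components may be contracted. The assumption holds for all admissible covers, for all flat morphisms of nodal curves, and for all morphisms from nodal to smooth curves.

\begin{result}
Let a finite group $G$ act on $\cE$ over $\cC$, generically freely on each fiber. For every $\cF\in K(\cC)$, Theorem~\ref{thm:Main} expresses the equivariant push-forward of $f^*\cF$ as $\frac{d}{|G|}\chi(\cC,\cF)\otimes\CC[G]$ plus explicit local terms. In addition:
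\begin{itemize}
\item For finite $f$ there is an exact formula for $f_*\cO_\cE$ in integral K-theory, with no localization, even when the base is a stack (Theorem~\ref{thm:Exact}).
\item For flat morphisms of nodal curves over a scheme, the local formula holds over $\ZZ[1/d!]$ (Corollary~\ref{crl:Flat}). For smooth curves it holds in every characteristic (Theorem~\ref{thm:Euler}).
\item For admissible $G$-covers it holds over $\ZZ[1/|G|]$. When the base is a stack, it holds on all twisted sectors of order prime to $|G|$ (Corollary~\ref{crl:Adm}).
\item Neither coefficient ring can be made smaller, and no other orders of sectors can be allowed (Theorem~\ref{thm:Sharp}).
\end{itemize}
\end{result}

The idea of the proof is to regard the fibers of $f$ as divisors on a family of nodal curves, and to sum an Euler class over the Hilbert schemes of their subschemes of length $k=1,2,\dots$. A symmetry which exchanges residual subschemes shows that the sum is $d$. The term $k=1$ is $f_*\cO_\cE$. Once $k$ is inverted, the $k$-th term is concentrated on subschemes supported at a single point.

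\subsection*{Structure of the paper}

Section~\ref{sec:LRR} treats the K-theory of stacks and the contribution of orbifold points. Section~\ref{sec:Hilb} proves the identity on Hilbert schemes. Section~\ref{sec:Main} contains the Main Theorem, its consequences, and its proof. Section~\ref{sec:Compl} treats arbitrary characteristic and optimality.

\subsection*{Future directions for research}

The hypothesis over the nodes cannot be dropped from our formula (Remark~\ref{rem:Hyp}), and we do not know what further local term would replace it. For singular curves we work only in characteristic zero and only with nodes. It is natural to ask whether Theorem~\ref{thm:Degree} holds for all curves with planar singularities.

\section{Traces, idempotents, and Lefschetz-Riemann-Roch}\label{sec:LRR}

\subsection{K-theory of stacks}

We work over $\CC$, except in Section~\ref{sec:Euler}. A \emph{stack} is a separated Deligne-Mumford quotient stack of finite type with quasi-projective coarse space. The only exceptions are the moduli stacks of all curves, which we use as universal bases. Quasi-projective schemes and $\MG$ are stacks in this sense, as is anything representable and quasi-projective over a stack. A stack has the resolution property, and it carries a vector bundle on whose fibers all stabilizers act faithfully \cite[\S5]{Kr}. We write $K(\cX)$ for the Grothendieck ring of vector bundles, or equivalently of perfect complexes, with \emph{integer} coefficients, and we put $\lambda_{-1}V=\sum_i(-1)^i\ext^iV$.

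Fix a subring $\Lambda\subseteq\QQ$. Let $\overline\Lambda$ be its integral closure in $\CC$, and let $K(\cX)_\Lambda=K(\cX)\otimes\Lambda$. Every $h\in\Aut(x)$, for $x\in\cX(\CC)$, gives a ring homomorphism $\tr_h:K(\cX)_\Lambda\to\overline\Lambda$. A given class has only finitely many distinct traces, since the orders of the stabilizers are bounded.

\begin{lm}\label{lm:Traces}
Let $a\in K(\cX)_\Lambda$.
\begin{enumerate}
\item If all traces of $a$ vanish, then $a$ is nilpotent. In particular, an idempotent is determined by its traces.
\item Let $\ee$ be an idempotent. If $\tr_h(a)$ is a unit of $\overline\Lambda$ whenever $\tr_h(\ee)=1$, then $\ee a$ is a unit of $\ee K(\cX)_\Lambda$.
\item If each trace of $a$ is zero or a unit, there is an idempotent $[\![a]\!]$ whose trace is $1$ exactly where that of $a$ is nonzero.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), we may assume that $a=V-W$, where $V_x\cong W_x$ as $\Aut(x)$-modules for all $x$. Let $A$ be an ample line bundle on the coarse space such that $A$ and the direct image of $V^*\otimes W\otimes A$ are globally generated. Direct image to the coarse space is exact. Hence there are homomorphisms $\phi_1,\dots,\phi_n:V\otimes A^{-1}\to W$ such that at every point one of them is an isomorphism. The tensor product of their cones is acyclic, so $(W-VA^{-1})^n=0$. In the same way $1-A^{-1}$ is nilpotent, and (1) follows.

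The minimal polynomial of a unit of $\overline\Lambda$ lies in $\Lambda[x]$ and has invertible constant term. So there is $P\in\Lambda[x]$ with $P(0)=1$ which vanishes at every trace of $a$ that is a unit. The class $1-P(a)$ is a multiple of $a$. In (2), the class $\ee P(a)$ is nilpotent, so $\ee(1-P(a))$ is a unit of $\ee K(\cX)_\Lambda$. In (3), the class $1-P(a)$ has the required traces. It is idempotent modulo nilpotents, so it lifts to an idempotent.
\end{proof}

In the situation of (2), we write $\ee b/a$ for the product of $b$ with the inverse of $\ee a$.

Write the least common multiple of the orders of the stabilizers of $\cX$ as $mM$, where $m$ is invertible in $\Lambda$ and no prime factor of $M$ is. Call $h$ \emph{regular} if $h^M=1$, that is, if no prime dividing its order is invertible in $\Lambda$. Let $V$ be a faithful bundle of rank $n$. The symmetric polynomial
\[
\prod_{i=1}^n\left(1+x_i^M+x_i^{2M}+\dots+x_i^{(m-1)M}\right)
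\]
defines a polynomial in the exterior powers of $V$. Its trace is $m^n$ at regular elements and $0$ at all others. Lemma~\ref{lm:Traces}(3) therefore justifies the following definition.

\begin{df}
Let $e_\cX\in K(\cX)_\Lambda$ be the idempotent whose trace is $1$ exactly at the regular elements.
\end{df}

If $\cX$ is a scheme, then $e_\cX=1$. These idempotents are compatible with pullback along representable morphisms. If the orders of all stabilizers are invertible in $\Lambda$, then only the identity is regular. In that case, by Lemma~\ref{lm:Traces}(2), any class whose rank is invertible in $\Lambda$ becomes a unit in $e_\cX K(\cX)_\Lambda$.

\begin{lm}\label{lm:Torsor}
Consider a $G$-torsor over $\cX$, with $|G|$ invertible in $\Lambda$. Let $\ee$ be an idempotent such that every $h$ with $\tr_h(\ee)=1$ acts trivially on the fiber of the torsor; for example, $\ee=e_\cX$. Then the bundle associated to any representation $V$ of $G$ satisfies $\ee V=\ee\dim V$.
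\end{lm}

\begin{proof}
The class $\rho=\CC[G]/|G|$ is an idempotent of $\Rep(G)\otimes\Lambda$, and $\rho V=\rho\dim V$. On $\cX$ the idempotents $\ee$ and $\ee\rho$ have the same traces, so they are equal.
\end{proof}

\subsection{Contribution from the orbifold points and nodes}\label{sec:Orb}

A \emph{twisted curve} over a stack $T$ is a proper flat morphism of stacks $\cE\to T$ which is \'etale locally of the form $[\A^1_T/\mu_r]$ or $[\{zw=t\}/\mu_r]$. Here $t\in\cO_T$, and $\mu_r$ acts with weight $1$ on the coordinate $z$ and weight $-1$ on $w$ \cite{AV}. Fibers may be disconnected. The \emph{special points} are the nodes and the points with nontrivial relative stabilizer. The relative coarse space is a family of nodal curves. The moduli stack of all twisted curves is smooth, and the parameters $t$ of the nodes are part of a coordinate system on it \cite{Ol}.

Let a finite group $G$, possibly trivial, act on $\cE$ over $T$, freely on a dense open subset of each fiber. Put $\cX=[\cE/G]$, and let $\chi(\cX,-):K(\cX)\to K(T)$ be the derived push-forward. Let $\Gamma_x$ be the stabilizer of a point $x\in\cX$ relative to $T$. In suitable local coordinates it acts linearly on $z$, or on $(z,w)$. We use two loci in $\cX$.

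Call $\gamma\in\Gamma_x$ a \emph{reflection} if exactly one of its eigenvalues differs from $1$. At a smooth point every $\gamma\ne1$ is a reflection, with fixed locus $z=0$. At a node no $\gamma\neq1$ fixes a branch pointwise, so a reflection has the form $(z,w)\mapsto(cw,z/c)$, with fixed locus $z=cw$. In both cases the fixed locus is a relative Cartier divisor. Let $\Sigma\subset\cX$ be the divisor which is locally the sum of the distinct fixed loci of reflections. A reflection acts on the equation of $\Sigma$ by its nontrivial eigenvalue. If $\cX$ is itself a twisted curve over $T$, then $\Sigma$ is the locus of smooth orbifold points.

In any case $\cX$ is a twisted curve over $T\times BG$. The nodes of the universal twisted curve form a regularly embedded substack of codimension two. Let $\iota:\cN\to\cX$ be its derived pullback, with conormal bundle $\fC$. For a versal family $\cN$ is the ordinary nodal locus. We need only the projection formula and the equality $\iota^*\iota_*1=\lambda_{-1}\fC$, which is pulled back from the universal case. The fiber of $\fC$ at a node is spanned by $z$ and $w$.

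Put $\kappa_\Sigma=1-\cO(-\Sigma)$ and $\kappa_\cN=\iota_*1$. The class $\ee=e_T-e_\cX$ is an idempotent on $\cX$. If $\tr_h(\ee)=1$, then $h^M$ is a nontrivial element of $\Gamma_x$ whose order is invertible in $\Lambda$. For such $h$, the trace of $\kappa_\cN$ at $h^M$ is zero if $h^M$ is a reflection. Otherwise it is $\det(1-h^M|\fC)$, which is a unit. Using the Adams operation $\psi^M$, we may thus define
\[
\ee_\cN=[\![\ee\,\psi^M\kappa_\cN]\!],\qquad \ee_\Sigma=\ee-\ee_\cN .
\]
The idempotent $\ee_\Sigma$ selects those $h$ for which $h^M$ is a reflection. Since $1-\alpha$ divides $1-\alpha^M$ for any eigenvalue $\alpha$, Lemma~\ref{lm:Traces}(2) shows that $\ee_\Sigma\kappa_\Sigma$ and $\ee_\cN\kappa_\cN$ are units in the corresponding factors of $K(\cX)_\Lambda$. So are their restrictions to $\Sigma$ and $\cN$.

\begin{df}
For $\cF\in K(\cX)$, let
\[
\cS_\cX(\cF):=\chi\left(\Sigma,\frac{\ee_\Sigma\,\cF}{1-\cO_\Sigma(-\Sigma)}\right)+\chi\left(\cN,\frac{\ee_\cN\,\cF}{\lambda_{-1}\fC}\right)\in e_TK(T)_\Lambda .
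\]
\end{df}

\begin{thm}[Lefschetz-Riemann-Roch]\label{thm:LRR}
For all $\cF\in K(\cX)$,
\[
e_T\,\chi(\cX,\cF)=\chi(\cX,e_\cX\cF)+\cS_\cX(\cF).
\]
\end{thm}

\begin{proof}
We have $e_T\cF=e_\cX\cF+\kappa_\Sigma\cdot(\ee_\Sigma\cF/\kappa_\Sigma)+\kappa_\cN\cdot(\ee_\cN\cF/\kappa_\cN)$. Apply the projection formula for $\Sigma$ and for $\cN$, and push forward to $T$.
\end{proof}

\section{Tautological bundles on the Hilbert schemes of nodal curves}\label{sec:Hilb}

\subsection{Notation and basic properties}

Let $p:X\to Y$ be a projective family of nodal curves, and let $p_k:X^{[k]}\to Y$ be its relative Hilbert scheme of $k$ points. A line bundle $L$ on $X$ gives a bundle $L^{[k]}$ of rank $k$, with fiber $H^0(Z,L)$ at a subscheme $Z$. Put
\[
B_k:=\cO^{[k]},\qquad \Bb_k:=B_k/\cO\quad(k\geq1).
\]
A section $s$ of $L$ gives a section $s^{[k]}$ of $L^{[k]}$, whose zero scheme parametrizes the subschemes of $\{s=0\}$. Its Koszul complex $\Kos(s^{[k]})$ lies in degrees $[-k,0]$ and has class $\lambda_{-1}(L^{[k]*})$.

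Let $N=\{xy=0\}\subset\A^2$, and let $\widetilde N$ be the family $xy:\A^2\to\A^1$. Ran proves the following \cite[Thms 1--3]{Ran}:
\begin{itemize}
\item the subschemes of $N$ of length $k\ge1$ supported at the origin form a chain of $k-1$ rational curves;
\item $N^{[k]}$ has pure dimension $k$;
\item the relative Hilbert scheme $\widetilde N^{[k]}$ is smooth of dimension $k+1$.
\end{itemize}
Locally $X$ is a hypersurface in a smooth surface over $Y$. Then $X^{[k]}$ is cut out of the Hilbert scheme of that surface by a section of a bundle of rank $k$. Thus $p_k$ is flat, with local complete intersection fibers of dimension $k$. In particular, $N^{[k]}$ is the zero scheme of the section $xy$ of $B_k$ on $(\A^2)^{[k]}$. The latter has trivial canonical bundle, so
\begin{equation}\label{eq:Canonical}
\omega_{N^{[k]}}\cong\det B_k .
\end{equation}

\begin{lm}\label{lm:H1}
Let $H\subset N^{[k]}$ be a closed subscheme whose points are subschemes supported at the origin. Then $H^1(H,\cO_H)=0$.
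\end{lm}

\begin{proof}
The variety $Q=\{x_1y_1=\dots=x_ky_k\}$ is an irreducible complete intersection which is smooth in codimension one. It is therefore a normal toric variety. Hence $Q$ and $Q/S_k$ have rational singularities. The cycle map $c:\widetilde N^{[k]}\to Q/S_k$ is a resolution, so $R^1c_*\cO=0$. Its fiber over the origin has dimension at most one, so $R^2c_*$ of the ideal sheaf of $H$ vanishes near the origin. Thus $R^1c_*\cO_H=0$.
\end{proof}

The next lemma is known; compare \cite{LT}.

\begin{lm}\label{lm:Wedge}
Let $Z$ be a relative effective divisor of degree $k$ in the smooth locus of $p$. Then $h:\Hilb^j(Z/Y)\to Y$ is finite and flat, and the natural map $\ext^jp_*\cO_Z\to h_*\det B_j$ is an isomorphism.
\end{lm}

\begin{proof}
Locally on $Y$ we may embed $Z$ in $\A^1_Y$, with coordinate $u$. Then $h$ is a base change of $\Sym^j\A^1\times\Sym^{k-j}\A^1\to\Sym^k\A^1$, which is finite and flat of degree $\binom kj$. So the two bundles have the same rank, and it suffices to prove surjectivity. On $\Sym^j\A^1_Y$ the bundle $\det B_j$ is trivialized by $1\wedge u\wedge\dots\wedge u^{j-1}$. In this trivialization the sections $u^{a_1}\wedge\dots\wedge u^{a_j}$ are the Schur polynomials. These span the functions on $\Sym^j\A^1_Y$, and hence those on its closed subscheme $\Hilb^j(Z/Y)$.
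\end{proof}

\subsection{A symmetry of direct images}

\begin{prop}\label{prop:Symmetry}
Suppose that $s$ defines a relative effective Cartier divisor $D\subset X$ of degree $d$. For $0\le j\le k\le d$, the complex
\[
W_{k,j}:=Rp_{k*}\left(\Kos(s^{[k]})\otimes\ext^jB_k\right)
\]
is a vector bundle in degree zero, and $W_{k,j}\cong W_{d-k+j,\,j}$.
\end{prop}

\begin{proof}
The complex $W_{k,j}$ is perfect and commutes with base change, since $p_k$ is flat and proper.

\emph{Step 1: $W_{k,j}$ is a vector bundle.} We may assume that $Y$ is a point, and we must show that the hypercohomology lies in degree zero. The Koszul complex is acyclic off $\Hilb^k(D)$. This scheme is a disjoint union of pieces indexed by the cycles $\sum k_ix_i$, where the $x_i$ are the points of $D$. Along such a piece, the formal completion of $X^{[k]}$ is the product of the corresponding completions for the individual points $x_i$. On this product $B_k$ is the direct sum of the $B_{k_i}$, and the Koszul complex is an external tensor product. By the K\"unneth formula we may assume that $D$ has a single point. We may then replace $(X,s)$ by $(\A^1,x^a)$ or by $(N,x^a+y^b)$, with $L$ trivial.

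In the first case $s^{[k]}$ has at most one zero in $\A^k$, and the claim is clear. In the second case $H=\Hilb^k(D)$ is projective of dimension at most one. Let $V$ be a globally generated bundle on $N^{[k]}$. The cohomology sheaves of $\Kos(s^{[k]})\otimes V$ are supported on $H$ and lie in degrees $\le0$. The only possible hypercohomology in positive degree is therefore $H^1(H,V|_H)$. This is a quotient of a sum of copies of $H^1(H,\cO_H)$, so it vanishes by Lemma~\ref{lm:H1}.

The bundle $B_k$ is globally generated. Taking $V=\ext^jB_k$ gives the vanishing in positive degrees. For negative degrees, use $\Kos(s^{[k]})^*\cong\Kos(s^{[k]})\otimes\det B_k[-k]$ and Equation~\eqref{eq:Canonical}. Serre duality for complexes with proper support gives
\[
\mathbb{H}^{-i}\left(\Kos(s^{[k]})\otimes\ext^jB_k\right)^*\cong
\mathbb{H}^{i}\left(\Kos(s^{[k]})\otimes\ext^{k-j}B_k\otimes\det B_k\right).
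\]
The right side vanishes for $i>0$, since $\ext^{k-j}B_k\otimes\det B_k$ is also globally generated.

\emph{Step 2: the isomorphism when $D$ avoids the nodes.} In this case $\Kos(s^{[k]})$ resolves the structure sheaf of the finite flat $Y$-scheme $\Hilb^k(D/Y)$. Let $P$ be the scheme of decompositions
\[
D=Z_1+Z_2+Z_3
\]
into relative effective divisors of degrees $j$, $k-j$ and $d-k$. Consider the line bundle $\det H^0(\cO_{Z_1})$ on $P$. The map $P\to\Hilb^k(D/Y)$ given by $Z_1+Z_2$ is the Hilbert scheme of $j$ points of the universal subscheme. By Lemma~\ref{lm:Wedge}, the line bundle pushes forward along this map to $\ext^jB_k$. Its direct image on $Y$ is thus $W_{k,j}$. Using $Z_1+Z_3$ instead, the same direct image is $W_{d-k+j,\,j}$.

\emph{Step 3: the general case.} It suffices to treat the universal base, the moduli stack $\mathfrak D$ of all pairs $(X,D)$. A Cartier divisor on a curve is unobstructed, so $\mathfrak D$ is smooth over the smooth stack of nodal curves. The locus where $D$ meets a node lies over the divisor of singular curves. It is nowhere dense in each fiber, as one sees by adding a small constant to a local equation of $D$. It therefore has codimension at least two. By Step~1 both sides are vector bundles, so the isomorphism of Step~2 and its inverse extend across this locus.
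\end{proof}

\subsection{A formula for the degree}

\begin{df}
For a line bundle $L$ on $X$ and $k\ge1$, let
\[
\tau_k(L):=Rp_{k*}\left(\lambda_{-1}(L^{[k]*})\cdot\lambda_{-1}\Bb_k\right)\in K(Y).
\]
In particular, $\tau_1(L)=Rp_*(1-L^{-1})$.
\end{df}

\begin{thm}\label{thm:Degree}
Let $L$ have degree $d$ on each fiber of $p$. The equality
\begin{equation}\label{eq:Degree}
\sum_{k\ge1}\tau_k(L)=d
\end{equation}
holds in $K(Y)$ in each of the following cases.
\begin{enumerate}
\item $L=\cO(D)$ for a relative effective Cartier divisor $D$. In this case $\tau_k(L)=0$ for $k>d$.
\item $Y$ is a quasi-projective scheme. In this case $\tau_k(L)=0$ for $k>\dim Y+1$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), the section $s^{[k]}$ has no zeros for $k>d$, which gives the vanishing. Let $z$ be an indeterminate. Putting $l=k-j$ and applying Proposition~\ref{prop:Symmetry}, we get
\begin{equation}\label{eq:Binomial}
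\sum_{k=0}^d\sum_{j=0}^k(-1)^jz^{k-j}W_{k,j}
=\sum_{l=0}^dz^l\sum_{j=0}^{d-l}(-1)^jW_{d-l,\,j}=z^d .
\end{equation}
The last equality holds because $W_{0,0}=1$, while $\lambda_{-1}B_n=0$ for $n\geq1$, since $B_n$ contains $\cO$ as a subbundle. For $k\geq1$ we also have
\[
\sum_j(-1)^jz^{k-j}\ext^jB_k=(z-1)\sum_j(-1)^jz^{k-1-j}\ext^j\Bb_k .
\]
Differentiating Equation~\eqref{eq:Binomial} at $z=1$ now gives Equation~\eqref{eq:Degree}.

In case (2), we may assume that $Y$ is connected. The class defining $\tau_k(L)$ lies in step $2k-1$ of the $\gamma$-filtration on $K(X^{[k]})$. This filtration vanishes beyond $\dim X^{[k]}=\dim Y+k$ \cite[V, \S3]{FL}, which gives the vanishing.

Let $A$ be very ample on $X$, and put $L_n=L\otimes A^n$. Since $A-1$ is nilpotent, $L_n^{[k]*}=\sum_i\binom ni a_i$ for finitely many classes $a_i$ independent of $n$. Thus $\lambda_t(L_n^{[k]*})=\prod_i\lambda_t(a_i)^{\binom ni}$. It follows that
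\[
n\longmapsto \sum_{k\le\dim Y+1}\tau_k(L_n)-\deg L_n
\]
is a polynomial function, in the sense that some iterated finite difference of it is zero. It suffices to show that this function vanishes for large $n$.

Choose $n_0$ and a finite-dimensional space $V_0$ of sections generating $L_{n_0}$. Choose a finite-dimensional space $V_A$ of sections of $A$ which embeds $X$. The space $V_0\cdot V_A^{\,n-n_0}$ restricts to a space of dimension greater than $n-n_0$ on each irreducible component of each fiber. For $n-n_0\ge\dim Y$, a dimension count shows that a general member vanishes identically on no such component. It then defines a relative effective Cartier divisor, and case (1) applies.
\end{proof}

\begin{rem}
For $D=\{x^d=0\}\subset\A^1$ with its scaling action, Equation~\eqref{eq:Binomial} becomes the $q$-binomial theorem $z^d=\sum_k\binom dk_q(z-1)(z-q)\cdots(z-q^{k-1})$.
\end{rem}

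\section{Ramification and a relative Riemann-Hurwitz Theorem}\label{sec:Main}

Throughout this section, $f:\cE\to\cC$ is a representable morphism of twisted curves over a stack $T$. We assume that $f$ has degree $d$ over every component of every fiber, and that it is \'etale over the special points of $\cC$. Let $E$ and $C$ be the relative coarse spaces, and let $C^\circ\subset\cC$ be the complement of the special points.

We first derive an exact formula from Theorem~\ref{thm:Degree}. We then define the contribution from the ramification, state the Main Theorem with its consequences, and prove it.

\subsection{An exact formula}

\begin{lm}\label{lm:Graph}
There are a projective family of nodal curves $p:X\to\cC$, a line bundle $L$ on $X$ of degree $d$ on each fiber, and a section $s$ of $L$, with the following properties.
\begin{enumerate}
\item The section $s$ is a nonzerodivisor, and its zero scheme is isomorphic to $\cE$ over $\cC$.
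\item Over $C^\circ$ we have $X=E\times_TC^\circ$, and $(L,s)$ is the pullback of the diagonal divisor of $C\times_TC^\circ$.
\end{enumerate}
\end{lm}

\begin{proof}
We first modify $\cC\times_T\cC$. We do this for the universal twisted curve and then pull back. Use primed coordinates on the second factor. Near a pair $(c,c)$ with $c$ special, blow up the ideal $(z,z')$. At a node, where $zw=z'w'$, this is also the blowup of $(w,w')$, and it is an isomorphism away from $z=w=z'=w'=0$. These ideals are independent of the coordinates, up to exchanging the branches. So the blowups glue to a morphism $\cC^+\to\cC\times_T\cC$ which is an isomorphism away from such pairs.

Regard $\cC^+$ as a family over the second factor, and put $\alpha=z/z'$ and $\beta=z'/z$. One chart is $\{z\beta=z'\}$. The other is the $\alpha$-line if $c$ is smooth, and $\{\alpha w=w'\}$ if $c$ is a node. Thus $\cC^+\to\cC$ is a twisted curve. The diagonal lifts to the locus $\alpha^r=1$, whose sheets are permuted simply transitively by the group $\mu_r$ of the first factor. It is therefore a section $\delta$ of $\cC^+\to\cC$ which avoids the special points. The bundle $\cO(\delta)$ is ample relative to $\cC\times_T\cC$.

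Let $\cE^+=\cE\times_\cC\cC^+$, formed with the first projection. Where the first coordinate lies in $C^\circ$, this stack is open in $\cE\times_T\cC$. Where the first coordinate is near a special point, it is \'etale over $\cC^+$. So $\cE^+$ is a twisted curve over the second factor. Let $X$ be its relative coarse space.

The preimage of $\delta$ in $\cE^+$ is $\cE$. It contains no point with nontrivial relative stabilizer, because $f$ is representable. Hence the pullbacks of $\cO(\delta)$ and of its canonical section descend to a pair $(L,s)$ on $X$. The bundle $L$ is ample relative to $E\times_T\cC$, so $p$ is projective. Property (2) holds by construction, and it shows that $L$ has degree $d$.

Over $C^\circ$, the zero scheme of $s$ is the graph of $f$. This is a section of the smooth curve $f^{-1}(C^\circ)\times_TC^\circ\to f^{-1}(C^\circ)$, and so it is a Cartier divisor. Near its other points the zero scheme is an \'etale pullback of $\delta$. This proves (1).
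\end{proof}

Put $\tau_k(f):=\tau_k(L)\in K(\cC)$. This is the virtual push-forward of $\lambda_{-1}\Bb_k$ from $\Hilb^k(\cE/\cC)$. By Lemma~\ref{lm:Graph}(1), we have $\tau_1(f)=Rf_*\cO_\cE$.

\begin{thm}\label{thm:Exact}
If $f$ is finite, or if $\cC$ is a scheme, then the following equality holds in $K(\cC)$:
\begin{equation}\label{eq:Exact}
Rf_*\cO_\cE=d-\sum_{k\ge2}\tau_k(f).
\end{equation}
In general it holds in $e_\cC K(\cC)_\QQ$. In each case the sum is finite, and for finite $f$ it stops at $k=d$.
\end{thm}

\begin{proof}
If $f$ is finite, then $s$ vanishes identically on no component of a fiber of $p$. It thus defines a relative Cartier divisor, and Theorem~\ref{thm:Degree}(1) applies. If $\cC$ is a scheme, then Theorem~\ref{thm:Degree}(2) applies.

In general, every stack admits a finite flat surjection from a quasi-projective scheme \cite[Thm 2.1]{KV}. Let $g:Y\to\cC$ be one. We have $g_*g^*a=a\cdot g_*\cO_Y$, and $g_*\cO_Y$ is a unit in $e_\cC K(\cC)_\QQ$. So $g^*$ is injective on this ring, and we apply Theorem~\ref{thm:Degree}(2) over $Y$.
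\end{proof}

If $f$ is finite and $G$ acts on $\cE$ over $\cC$, we may apply the theorem over $T\times BG$. Equation~\eqref{eq:Exact} then holds in $K(\cC)\otimes\Rep(G)$.

\subsection{Contribution from the ramification}

Fix $k\geq2$. Let $\phi:U_k\to X^{[k]}$ be the universal subscheme, whose points are pairs $(Z,x)$ with $x\in Z$. It is finite and flat, and $\phi_*\cO=B_k$. Following \cite{Ha}, define
\[
\theta:\phi^*\Bb_k\to\cO_{U_k},\qquad \theta(b)=k\,b(x)-\tr_{B_k}(b).
\]
If $Z$ has cycle $\sum k_ix_i$, then $\theta(b)=kb(x)-\sum k_ib(x_i)$. So $\theta$ vanishes at $(Z,x)$ exactly when $Z$ is supported at $x$. The complex
\[
\cO^{\mathrm{vir}}_{R_k}:=\Kos(\theta)\otimes\phi^*\Kos(s^{[k]})
\]
is therefore supported on the locus $R_k$ of \emph{subschemes of length $k$ of a fiber of $f$ which are concentrated at one point}.

This locus is closed in $U_k$, so it is proper over $T$. Since $f$ is \'etale over the special points, $R_k$ lies in the open part $U_k^\circ$ over $C^\circ$. By Lemma~\ref{lm:Graph}(2), this open part and the complex on it are built directly from $E\to C$, without the modification. As $U_k^\circ$ is flat over $T$, a perfect complex on it supported on $R_k$ has a push-forward in $K(T)$. The Grothendieck group of such complexes is a module over $K(U_k^\circ)$.

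\begin{df}
Suppose that $k$ and the orders of the stabilizers of $\cC$ are invertible in $\Lambda$. For $\cF\in K(\cC)$, let
\[
\cR_k(\cF):=\chi\left(U_k^\circ,\ \cO^{\mathrm{vir}}_{R_k}\cdot\frac{e_T\,\cF}{B_k}\right)\in e_TK(T)_\Lambda .
\]
If $R_k$ is empty, we put $\cR_k(\cF)=0$ for any $\Lambda$.
\end{df}

The division is allowed because $U_k^\circ$ is representable over both $T$ and $\cC$. Thus $e_T$ and $e_\cC$ both pull back to its idempotent, and the orders of its stabilizers are invertible.

\begin{prop}\label{prop:Smooth}
If $\cE=E$ and $\cC=C$ are families of smooth curves over a scheme, then
\[
\cR_k(\cF)=\chi\left(E,\ f^*\cF\cdot\frac{\prod_{j=1}^{k-1}(1-f^*\omega_C\otimes\omega_E^{-j})}{1+\omega_E+\dots+\omega_E^{k-1}}\right).
\]
\end{prop}

\begin{proof}
Write $Z=x+Z'$, and let $v$ be a local coordinate centered at $x$. Up to sign, $\theta(v),\dots,\theta(v^{k-1})$ are the power sums of the coordinates of the $k-1$ points of $Z'$. So $\theta$ cuts out transversally the locus $Z=kx$, which is a copy of $E\times_TC$. There $B_k=\sum_{j<k}\omega_E^j$ and $\lambda_{-1}(L^{[k]*})=\prod_{j<k}(1-L^{-1}\omega_E^{-j})$. The factor with $j=0$ is the class of the graph of $f$, on which $L^{-1}$ restricts to $f^*\omega_C$.
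\end{proof}

\subsection{The Main Theorem and its consequences}

Let a finite group $G$ act on $\cE$ over $\cC$, freely on a dense open subset of each fiber of $\cE\to T$. Put $\cX=[\cE/G]$, and let $\chi_G$ denote the equivariant push-forward to $K(T)\otimes\Rep(G)$. We use the same letter for a class on $\cC$ and for its pullback to $\cX$.

\begin{thm}[Main Theorem]\label{thm:Main}
Assume that $|G|$ is invertible in $\Lambda$ and that one of the following holds:
\begin{enumerate}
\item $f$ is a $G$-torsor;
\item $f$ is finite, and $d!$ and the orders of the stabilizers of $\cC$ are invertible in $\Lambda$;
\item $\Lambda=\QQ$.
\end{enumerate}
Then for every $\cF\in K(\cC)$ we have, in $e_TK(T)_\Lambda\otimes\Rep(G)$,
\begin{equation}\label{eq:Main}
\begin{split}
\chi_G(\cE,f^*\cF)={}&\Big(d\,\chi(\cC,\cF)-d\,\cS_\cC(\cF)-\sum_{k\ge2}\cR_k(\cF)\Big)\otimes\frac{\CC[G]}{|G|}\\
&+\sum_{V\in\Irrep(G)}\cS_\cX(\cF\otimes V^*)\otimes V .
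\end{split}
\end{equation}
The sum over $k$ is zero in case (1), stops at $k=d$ in case (2), and stops at $k=\dim T+2$ in case (3).
\end{thm}

Recall that $e_T=1$ when $T$ is a scheme. The proof is in Section~\ref{sec:Proof}.

\begin{crl}[Relative Riemann-Hurwitz formula]\label{crl:Flat}
Let $f:E\to C$ be a finite flat morphism of degree $d$ between projective families of nodal curves over a quasi-projective scheme $T$. For every $\cF\in K(C)$ we have, in $K(T)[1/d!]$,
\[
\chi(E,f^*\cF)=d\,\chi(C,\cF)-\sum_{k\ge2}\cR_k(\cF).
\]
If $C$ is smooth over $T$, this equality holds in $K(T)_\QQ$ for every morphism $f$ of degree $d$, finite or not.
\end{crl}

\begin{proof}
Take $G$ trivial. All the terms $\cS$ vanish, since $e_E=e_C=1$. We need only check that a finite flat morphism is \'etale over the nodes, and we may do so on a fiber. Let $A$ be the completed local ring of the source at a point over a node $\{xy=0\}$. By faithful flatness, $x$ and $y$ are nonzero in $A$, and each generates the annihilator of the other. So $A$ is a node, and $(x)$ and $(y)$ are its two minimal primes. Hence $x$ and $y$ generate its maximal ideal.
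\end{proof}

\begin{rem}\label{rem:Hyp}
Some hypothesis over the nodes is necessary. The normalization of a singular nodal curve has degree one and all of its loci $R_k$ are empty, but it changes $\chi(\cO)$.
\end{rem}

\begin{crl}[Admissible $G$-covers]\label{crl:Adm}
Let $E\to C$ be a family of admissible $G$-covers over a stack $T$, and put $\cC=[E/G]$. Let $\cF\in K_G(E)$ have invariant direct image $\overline{\cF}$ on $C$. If $|G|$ is invertible in $\Lambda$, then in $e_TK(T)_\Lambda\otimes\Rep(G)$ we have
\begin{equation}\label{eq:Adm}
\chi_G(E,\cF)=\chi(C,\overline{\cF})\otimes\CC[G]+\sum_{V\in\Irrep(G)}\cS_\cC\big(\cF\otimes(V^*-\dim V)\big)\otimes V .
\end{equation}
\end{crl}

\begin{proof}
Apply case (1) to $E\to\cC$. Here $\cX=\cC$, $d=|G|$, $K(\cC)=K_G(E)$, and $\chi(\cC,\cF)=\chi(C,\overline\cF)$.
\end{proof}

For $\Lambda=\ZZ[1/|G|]$, the factor $e_TK(T)_\Lambda$ retains the traces of all automorphisms of order prime to $|G|$. The localization in \cite{JK} retains only those of the identity.

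\begin{rem}\label{rem:JK}
To recover the main theorem of \cite{JK}, take $T=\MG$ and $\Lambda=\QQ$. The localized ring of \cite[\S2.2]{JK} is the rational Chow ring, where the idempotent $e_T$ becomes $1$. Put $\mathbf I(W)=W-W^G\otimes\CC[G]$, and put $\ee_m=1-\CC[\gen m]/|m|$ for $m\in G$.

A marked section $\sigma_i$ with monodromy $m_i\neq1$ gives a part $T\times B\gen{m_i}$ of $\Sigma$. By Frobenius reciprocity, its contribution to Equation~\eqref{eq:Adm} is
\[
\mathbf I\,\Ind_{\gen{m_i}}^G\frac{\ee_{m_i}\,\sigma_i^*\cF}{1-\sigma_i^*\omega_E}.
\]
Let $\rho_m:N_m\to T$ parametrize the nodes of $E$ with a chosen branch of monodromy $m$, and let $L_\pm$ be the equivariant cotangent lines of the two branches. The stacks $N_m\times B\gen m$ together form a finite \'etale cover of $\cN$, of degree $2|G|/|m|$. The relative stabilizers act trivially on its fibers. By Lemma~\ref{lm:Torsor}, applied to the associated symmetric-group torsor, we may compute on this cover and divide by the degree. So the nodes contribute
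\[
\sum_{m\in G}\frac{|m|}{2|G|}\,\mathbf I\,\Ind_{\gen m}^G\,\rho_{m*}\frac{\ee_m\,\cF}{(1-L_+)(1-L_-)} .
\]
The class $\mathfrak S_m$ attached in \cite[\S4.2]{JK} to an equivariant cotangent line $L$ differs from $\ee_m/(L-1)$ by a multiple of $\CC[\gen m]$. Such multiples form an ideal, which $\mathbf I\,\Ind$ annihilates. The two displays are therefore the puncture and node terms of \cite{JK}.
\end{rem}

\subsection{Proof of the Main Theorem}\label{sec:Proof}

\begin{lm}\label{lm:Local}
Suppose that $k\geq2$, and that $k$ and the orders of the stabilizers of $\cC$ are invertible in $\Lambda$. Then
\[
\chi\big(\cC,\,e_\cC\,\cF\,\tau_k(f)\big)=\cR_k(\cF).
\]
\end{lm}

\begin{proof}
The stack $X^{[k]}$ is representable over $\cC$, so $e_\cC B_k$ is a unit of $e_\cC K(X^{[k]})_\Lambda$. Since $\phi_*\cO=B_k$, the projection formula gives
\[
e_\cC\,\cF\cdot\lambda_{-1}(L^{[k]*})\cdot\lambda_{-1}\Bb_k
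=\phi_*\left(\cO^{\mathrm{vir}}_{R_k}\cdot\phi^*\frac{e_\cC\,\cF}{B_k}\right).
\]
Push this forward to $T$. The left side becomes $\chi(\cC,e_\cC\cF\tau_k(f))$. On the right, write $e_\cC\cF/B_k$ as a linear combination of vector bundles. Their tensor products with $\cO^{\mathrm{vir}}_{R_k}$ are supported on the closed set $R_k\subset U_k^\circ$, so their push-forwards may be computed on $U_k^\circ$. There $e_\cC=e_T$, and we obtain $\cR_k(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We work in $e_TK(T)_\Lambda$. The multiplicity of $V$ in $\chi_G(\cE,f^*\cF)$ is $\chi(\cX,\cF\otimes V^*)$. Apply Theorem~\ref{thm:LRR} to this class, and Lemma~\ref{lm:Torsor} to the torsor $\cE\to\cX$. This gives
\begin{equation}\label{eq:Step}
\chi_G(\cE,f^*\cF)=\chi(\cX,e_\cX\cF)\otimes\CC[G]+\sum_V\cS_\cX(\cF\otimes V^*)\otimes V .
\end{equation}
We claim that
\begin{equation}\label{eq:Claim}
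|G|\,\chi(\cX,e_\cX\cF)=d\,\chi(\cC,e_\cC\cF)-\sum_{k\ge2}\cR_k(\cF).
\end{equation}
In case (1) this is immediate, since $\cX=\cC$, $d=|G|$, and every $R_k$ is empty.

Consider the other two cases. The direct image of $\cO_\cE$ on $\cX$ is the bundle associated to $\CC[G]$. Both $e_\cX$ and $e_\cC$ pull back to $e_\cE$. So Lemma~\ref{lm:Torsor} and the projection formula give
\[
|G|\,\chi(\cX,e_\cX\cF)=\chi(\cE,e_\cE f^*\cF)=\chi(\cC,\,e_\cC\,\cF\cdot Rf_*\cO_\cE).
\]
Equation~\eqref{eq:Claim} now follows from Theorem~\ref{thm:Exact} and Lemma~\ref{lm:Local}. In case (2) only the terms with $k\le d$ occur, and $R_k$ is empty for $k>d$. In case (3), the proof of Theorem~\ref{thm:Exact} shows that $e_\cC\tau_k(f)=0$ for $k>\dim\cC+1$.

Finally, $\chi(\cC,e_\cC\cF)=\chi(\cC,\cF)-\cS_\cC(\cF)$ by Theorem~\ref{thm:LRR}. Substituting this and Equation~\eqref{eq:Claim} into Equation~\eqref{eq:Step} gives Equation~\eqref{eq:Main}.
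\end{proof}

\section{Two complements on the coefficients}\label{sec:Compl}

\subsection{Smooth curves in arbitrary characteristic}\label{sec:Euler}

Equation~\eqref{eq:IntroEuler} follows from Corollary~\ref{crl:Flat} and Proposition~\ref{prop:Smooth}. We now give a second, independent proof, which allows wild ramification and inseparable fibers. Put
\[
P_k(x)=\prod_{j=0}^{k-1}(1-xq^{-j}),\qquad
\Psi(x)=\sum_{k=1}^d\frac{P_k(x)}{1+q+\dots+q^{k-1}} .
\]
Then $\Psi(x)/(1-q)$ is a partial sum of Euler's $q$-logarithm \cite{KVA}. We have $P_k(qx)=(1-qx)P_{k-1}(x)$, and hence $P_k(qx)-P_k(x)=(1-q^k)(P_{k-1}(x)-P_k(x))$. Summing over $k$ gives
\begin{equation}\label{eq:Difference}
\frac{\Psi(qx)-\Psi(x)}{1-q}=1-P_d(x).
\end{equation}

\begin{thm}\label{thm:Euler}
Let $T$ be any noetherian scheme with an ample line bundle. Let $f:E\to C$ be a finite morphism of degree $d$ between smooth projective curves over $T$. In $K(C)[1/d!]$ we have
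\[
d=\sum_{k=1}^{d}f_*\left(\frac{\prod_{j=1}^{k-1}(1-f^*\omega_C\otimes\omega_E^{-j})}{1+\omega_E+\dots+\omega_E^{k-1}}\right).
\]
\end{thm}

\begin{proof}
The graph $D$ of $f$ is a relative divisor of degree $d$ on the smooth curve $p:E\times_TC\to C$. Specialize $q$ to $\omega_p$. This is allowed, since classes of rank zero are nilpotent. As $\cO_D(-D)=f^*\omega_C$, the claim is that $Rp_*\Psi(\cO(-D))=d$.

After base change along $D\to C$, the divisor is the sum of a section and a divisor of degree $d-1$. Iterating, we find a finite flat base change of degree $d!$ after which $D$ is a sum of sections. Pullback along it is injective on K-theory with $d!$ inverted. Since $\Psi(1)=0$, it now suffices to prove that
\[
\Psi(\cO(-D'-\sigma))-\Psi(\cO(-D'))=\cO_\sigma
\]
for every section $\sigma$ and every relative effective divisor $D'$ of degree less than $d$.

Put $\xi=\cO(-D')$ and $\eta=\cO(-\sigma)$. Since $\eta$ and $q$ agree on $\sigma$, we have $1-\eta^i=(1-\eta)(1+q+\dots+q^{i-1})$. Apply this to each monomial of $\Psi$ and use Equation~\eqref{eq:Difference}. The result is
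\[
\Psi(\xi\eta)-\Psi(\xi)=(1-\eta)\,(1-P_d(\xi)).
\]
Now $P_d(\xi)$ is the class of the Koszul complex of the $(d-1)$-jet of the canonical section of $\cO(D')$. This jet vanishes nowhere, because $\deg D'<d$. So $P_d(\xi)=0$.
\end{proof}

\subsection{Optimality}

For an \'etale cover $E\to C$ of degree $d$ between families of smooth curves, all the local terms vanish. Corollaries~\ref{crl:Flat} and~\ref{crl:Adm} then imply the vanishing of
\[
\Delta:=\chi(E,\cO)-d\,\chi(C,\cO)
\]
in their respective rings. The same would be true of any other formula whose correction terms come from ramification points and nodes.

\begin{thm}\label{thm:Sharp}
Let $p$ be a prime and let $a$ be a positive integer.
\begin{enumerate}
\item If $p$ divides $|G|$, there is a $G$-torsor $E\to C$ of families of smooth connected curves over a smooth quasi-projective variety $T$ such that $a\Delta\ne0$ in $K(T)\otimes\ZZ_{(p)}$.
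\item If $p\le d$, the same holds for some \'etale cover of degree $d$.
\item If $m$ is not prime to $|G|$, there is a $G$-torsor of families of smooth connected curves over $T=B(\ZZ/m)$ such that $\Delta$ has nonzero trace at a generator of $\ZZ/m$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ act transitively on a set $\Omega$ with $d$ elements. Let $g\in G$ have order $p$, and suppose that it moves $b>0$ points of $\Omega$. For (1) and (3) we take $\Omega=G$, choosing $p$ in (3) to divide both $m$ and $|G|$. For (2) we take $G=S_d$ with its natural action. Let $H=\gen h$ be cyclic of order $m$, where $m=p$ in (1) and (2).

By the Riemann existence theorem, a curve of sufficiently large genus has a connected $(G\times H)$-cover $P$ with exactly two branch points, of monodromies $(g,h)$ and $(g,h)^{-1}$. The group $\gen{(g,h)}$ projects isomorphically to $H$, so $G$ acts freely on $P$. Put $C_0=P/G$ and $E_0=(P\times\Omega)/G$. Then $E_0\to C_0$ is an $H$-equivariant \'etale cover of degree $d$, which we regard as a family over $BH$.

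The element $h$ has exactly two fixed points on $C_0$, with inverse rotation numbers $\zeta^{\pm1}$. It permutes the fiber of $E_0$ over each of them as a conjugate of $g^{-1}$, and so it fixes $d-b$ points of that fiber. Since $(1-\zeta)^{-1}+(1-\zeta^{-1})^{-1}=1$, the holomorphic Lefschetz formula gives
\[
\tr_h\Delta=(d-b)-d=-b .
\]
This proves (3).

For (1) and (2), let $H$ act on $\A^n$ through a faithful character $\nu$. Pull the family back to the smooth quasi-projective variety $T_n=(\A^n\setminus0)/H$. The localization sequence gives $K(T_n)=\Rep(H)/(1-\nu)^n$. The trace at $h$ maps this ring onto the finite $p$-group $\ZZ[\zeta]/(1-\zeta)^n$, and it sends $a\Delta$ to $-ab$. This is nonzero for large $n$.
\end{proof}

Part (3) shows in particular that the formula of \cite{JK} is false in unlocalized K-theory, even with rational coefficients and for unramified covers of smooth curves. In these examples the missing correction is supplied by the classes $\tau_k(f)$ of Theorem~\ref{thm:Exact}.

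\begin{thebibliography}{LMN}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[AV]{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[BR]{BR} J.~Bertin and M.~Romagny, \emph{Champs de Hurwitz}, M\'em. Soc. Math. Fr. \textbf{125--126} (2011).

\bibitem[Ch]{Ch} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008), 1461--1496.

\bibitem[FL]{FL} W.~Fulton and S.~Lang, \emph{Riemann-Roch algebra}, Springer, 1985.

\bibitem[Ha]{Ha} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem[JK]{JK} T.~J. Jarvis and T.~Kimura, \emph{A representation-valued relative Riemann-Hurwitz theorem and the Hurwitz-Hodge bundle}, arXiv:0810.2488.

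\bibitem[KL]{KL} M.~E. Kazarian and S.~K. Lando, \emph{Thom polynomials for maps of curves with isolated singularities}, arXiv:0706.1523.

\bibitem[Kn]{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[KVA]{KVA} E.~Koelink and W.~Van Assche, \emph{Leonhard Euler and a $q$-analogue of the logarithm}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1663--1676.

\bibitem[Kr]{Kr} A.~Kresch, \emph{On the geometry of Deligne-Mumford stacks}, Algebraic geometry (Seattle 2005), Proc. Sympos. Pure Math. \textbf{80}, Part 1 (2009), 259--271.

\bibitem[KV]{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192; arXiv:math/0301249.

\bibitem[LT]{LT} D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56} (2007), 825--845.

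\bibitem[LMN]{LMN} Y.~Len, S.~Molcho, and N.~Nabijou, \emph{Hodge integrals on admissible covers and tautological projections of Prym classes}, arXiv:2609.17703.

\bibitem[Ol]{Ol} M.~Olsson, \emph{(Log) twisted curves}, Compos. Math. \textbf{143} (2007), 476--494.

\bibitem[Ran]{Ran} Z.~Ran, \emph{A note on Hilbert schemes of nodal curves}, J. Algebra \textbf{292} (2005), 429--446; arXiv:math/0410037.

\bibitem[Th]{Th} R.~W. Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\bibitem[Ts]{Ts} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. \textbf{14} (2010), 1--81.

\bibitem[VV]{VV} G.~Vezzosi and A.~Vistoli, \emph{Higher algebraic K-theory of group actions with finite stabilizers}, Duke Math. J. \textbf{113} (2002), 1--55.

\end{thebibliography}

\end{document}
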